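\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\SL{\operatorname{SL}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\def\eps{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Finite formulas for averages of Rankin-Selberg L-values]
{Finite formulas for averages of \\ Rankin-Selberg L-values: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Nelson (2012) expressed as a finite sum the twisted first moment of
  the critical values $L(f\otimes g,s)$, where $g$ is a fixed cusp form
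  of squarefree level and $f$ runs over the cusp forms of a larger
  weight $k \geq 4$ and any given level and nebentypus. We give a short
  proof of his formula by applying Poisson summation to the Poincar\'e
  average of a derivative of $g$. The argument also covers the weights
  $2$ and $3$, and corrects two constants in the original statement.
\end{abstract}
\maketitle

\tableofcontents

An average of automorphic $L$-values over a family can usually be
evaluated only up to an error term. For certain families of
Rankin-Selberg convolutions $L(f \otimes g,s)$ it is given exactly by a
finite sum, so that it retains arithmetic information, such as
divisibility by a prime. Formulas of this kind were found by
Michel-Ramakrishnan \cite{MR} and Feigon-Whitehouse \cite{FW} for
dihedral $g$, and by Nelson \cite[Thm 1.2]{Ne} for every holomorphic
cusp form $g$ of squarefree level. The purpose of this paper is to prove
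Nelson's theorem by a simpler method.

We first recall the two classical ways of computing such an average.
Each determines the cusp form that represents the linear functional
$f \mapsto L(f\otimes g,s)$.
\begin{enumerate}
\item[(I)] Gross-Zagier \cite[Ch.~IV]{GZ}, for a theta series $g$,
  multiply $g$ by a non-holomorphic Eisenstein series, take the trace to
  the level of $f$, and compute the holomorphic projection of the
  result. This calculation underlies \cite{MR}.
\item[(II)] Goldfeld-Zhang \cite{GoZh} combine the Petersson formula
  with the functional equations of the additive twists of $g$. Nelson's
  proof takes this route. It gives, for $s$ in a strip, an infinite
  series of Mellin-Barnes integrals, which are then evaluated and found
  to vanish, with finitely many exceptions, when $s$ is critical. The
  justification uses the Weil bound, the convexity bound and, at the edge
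  of the strip, cancellation in a shifted convolution sum. It requires
  the weight $k$ of $f$ to be at least $4$, as does the recent treatment
  of Lawson-Lilienfeldt \cite{LL}. See \cite{HLN} for the analogous
  method for Maass forms.
\end{enumerate}

Our proof starts from the fact that if $g$ has weight $l<k$ and $s$ is
critical, then $r = (k-l)/2 - s$ is a nonnegative integer. The functional
is therefore represented, up to conjugation, by the weight $k$ Poincar\'e
average of the ordinary derivative $g^{(r)}$. The chain rule writes this
average in terms of derivatives of $g$ and sums of powers of $z + d/c$.
The moment is then a coefficient in a sum of products of two power
series, which is why it is a finite sum.

Since no lower bound on $k$ is needed beyond $k > l$, we obtain for
instance the following statement in weight two. Write $S_k(N,\chi)$ for
the space of cusp forms of weight $k$, level $N$ and nebentypus $\chi$,
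and put $z = u + iy$ and $e(z) = e^{2\pi i z}$. For
\[
  f = \sum_{n \geq 1} \lambda_n(f) n^{\frac{k-1}{2}} e(nz) \in S_k(N,\chi),
  \qquad
  g = \sum_{n \geq 1} b_n n^{\frac{l-1}{2}} e(nz) \in S_l(D,\eps),
\]
let $L(f \otimes g,s)$ be the meromorphic continuation of
$L(\chi\eps,2s)\sum_n \lambda_n(f) b_n n^{-s}$, where $\chi\eps$ is the
pointwise product.

\begin{theorem}\label{thm:simple}
  Let $g \in S_1(D,\eps)$, with $D$ squarefree and $\eps$ primitive, and
  let $m \geq 1$. Suppose that $p^{\alpha} \geq mD$ and
  $p^{\alpha+1} \mid N$ for some prime $p \mid D$, and let $\chi$ be the
  principal character modulo $N$. Then for any orthogonal basis
  $\mathcal{F}$ of $S_2(N,\chi)$,
  \[
    \frac{1}{4\pi}\sum_{f \in \mathcal{F}}
    \frac{L(f\otimes g,\tfrac12)\,\overline{\lambda_m(f)}}
    {\int_{\Gamma_0(N)\backslash\mathbb{H}} |f|^2\,du\,dy}
    = L(\chi\eps,1)\frac{b_m}{m^{1/2}}.
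  \]
\end{theorem}

The features of the proof are these.
\begin{itemize}
\item It treats all $N$, $\chi$, $\eps$ and all critical $s$ together.
  Beyond basic facts about cusp forms and Dirichlet characters, it uses
  only unfolding, Poisson summation, a residue and a beta integral. The
  analytic tools listed in (II) are not needed. The hypergeometric
  polynomial in the answer comes, term by term, from the chain rule.
\item The average is already holomorphic, on both sides of the central
  point, so the projection in (I) is not needed either. The one exception
  is that $s=1$ and $\chi\eps$ is principal, where finitely many powers
  of $y$ must be integrated.
\item It works for $k \geq 2$, as Nelson expected his theorem to do
  \cite[\S1.1]{Ne}. It also shows that one boundary term in his statement
  must be corrected when $s < 1/2$ and when $s=1$. Central values are not
  affected.
\end{itemize}

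The ingredients are classical. In a range of absolute convergence, Zagier
\cite[\S5]{Za77} expanded the Rankin-Cohen bracket of $g$ and an
Eisenstein series in Poincar\'e series, and his expansion is the average
of $g^{(r)}$. Williams \cite{Wi} develops this point of view. Shimura
\cite{Sh} reached critical values by applying differential operators to
the Eisenstein series instead. We use Hecke's convergence factor
\cite{He}, and we sort cosets as in the trace computation of
\cite[Ch.~IV]{GZ}. What we add is the observation that, with Hecke's
factor, the average of $g^{(r)}$ can be expanded directly over the whole
critical range, even where Zagier's Eisenstein series would have weight
$2s \leq 0$, and that this expansion is Nelson's formula.

In \S\ref{sec:results} we state the formula, test it on examples, and
give an application. The proofs are in \S\ref{sec:proofs}, where
\S\ref{sec:nelson} also lists the differences from \cite{Ne}. All
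references to that paper are to its arXiv version.

\section{Results}\label{sec:results}

\subsection{Main result}\label{sec:main}
Fix positive integers $k,l,N,D$ and Dirichlet characters $\chi$ mod $N$
and $\eps$ mod $D$ with
\begin{equation}\label{eq:assumptions}
  k > l, \quad D \text{ squarefree}, \quad
  \chi(-1) = (-1)^k, \quad \eps(-1) = (-1)^l.
\end{equation}
We call $s$ \emph{critical} if $2s$ is an integer congruent to $k-l$
modulo $2$ and $1 - \frac{k-l}{2} \leq s \leq \frac{k-l}{2}$.
Equivalently,
\[
  r := \frac{k-l}{2} - s \in \mathbb{Z}_{\geq 0}
  \quad\text{and}\quad
  h := \frac{k-l}{2} + s \in \mathbb{Z}_{\geq 1}.
\]
For $\gamma = \mat abcd$ of positive determinant, put
$F|_k\gamma(z) = (\det \gamma)^{k/2}(cz+d)^{-k}F(\gamma z)$. We normalize
the inner product and define the moment by
\begin{gather*}
  (F_1,F_2) = \frac{(4\pi)^{k-1}}{\Gamma(k-1)}
  \int_{\Gamma_0(N)\backslash\mathbb{H}}
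  \overline{F_1}F_2\, y^k\,\frac{du\,dy}{y^2}, \\
  \mathcal{M}_s(k,N,\chi,m,g)
  = \sum_f \frac{L(f\otimes g,s)}{(f,f)}\,\overline{\lambda_m(f)},
\end{gather*}
where $f$ runs over an orthogonal basis of $S_k(N,\chi)$.

Throughout, $\delta$ denotes a positive divisor of $D$ that is coprime to
$N$, and $\delta' = D/\delta$. The following notation, mostly taken from
\cite{Ne}, depends on $\delta$. Choose
$V_\delta = \mat{\alpha}{\beta}{\delta'}{\delta} \in \SL_2(\mathbb{Z})$,
let $W_\delta = V_\delta \mat{\delta}{0}{0}{1}$ be the corresponding
Atkin-Lehner matrix, and write
\[
  g_\delta := g|_l W_\delta
  = \sum_{n \geq 1} b_n^\delta n^{\frac{l-1}{2}} e(nz).
\]
Factor $\eps = \eps_\delta\eps_{\delta'}$ into characters modulo $\delta$
and $\delta'$. Let $R = [N,\delta']$ be the least common multiple, and let
$\xi$ mod $q$ be the primitive character that induces
$\psi := \chi\eps_{\delta'}$ mod $R$. Its Gauss sum is
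$\tau(\xi) = \sum_{d \bmod q}\xi(d)e(d/q)$. Factor each nonzero integer
as $x = x_1x_2$ with $0 < x_1 \mid q^\infty$ and $(x_2,q)=1$, and set
$x_1 = 1$ when $x = 0$. Put $M = R_2$. Finally, $|.|^w$ is the function
$n \mapsto n^w$, and $\sigma[\omega](x) = \sum_{0<d \mid x}\omega(d)$.

\begin{theorem}\label{thm:main}
  Assume \eqref{eq:assumptions}, and let $s$ be critical. For all
  $g \in S_l(D,\eps)$ and $m \geq 1$,
  \begin{equation}\label{eq:main}
  \begin{split}
    \mathcal{M}_s(k,N,\chi,m,g)
    ={}& L(\chi\eps,2s)\frac{b_m}{m^s} \\
    &+ 2\pi i^{-k}\sum_{\delta} T_s^\delta
    \sum_{\substack{1 \leq n \leq m\delta\\ N_1 \mid (m\delta-n)_1 q}}
    \frac{b_n^\delta}{n^{1-s}}
    I_s\Bigl(\frac{m\delta}{n}\Bigr) S_s^\delta(m\delta-n).
  \end{split}
  \end{equation}
  Here, for $x \neq 0$ and $Y > 1$,
  \begin{align*}
    T_s^\delta &= \Bigl(\frac{\delta}{4\pi^2}\Bigr)^{\frac12-s}
    \frac{i^l\chi(\delta)}{\eps_\delta(\delta')}\,
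    \tau(\xi)\,(\eps_\delta|.|^{-2s})(q)\,(\eps_\delta\xi|.|^{1-2s})(M),\\
    S_s^\delta(x) &= (\eps_\delta|.|^{1-2s})(x_1)\,\overline{\xi}(x_2)
    \sum_{v \mid (M,x_2)}\mu\Bigl(\frac Mv\Bigr)\frac vM\,
    \sigma[\eps_\delta\xi|.|^{1-2s}]\Bigl(\frac{x_2}{v}\Bigr),\\
    S_s^\delta(0) &= \frac{\phi(M)}{M}L(\eps_\delta,2s-1)
    \ \text{ if } q = 1, \qquad S_s^\delta(0) = 0 \ \text{ if } q>1,\\
    I_s(Y) &= Y^{\frac{1-k}{2}}(Y-1)^{h-1}
    \frac{\Gamma(l+r)}{\Gamma(l)\Gamma(h)}\,
    {}_2F_1\Bigl(1-h,-r;\,l;\,\frac{1}{1-Y}\Bigr),\\
    I_s(1) &= \frac12\lim_{Y \downarrow 1} I_s(Y).
  \end{align*}
  In the \emph{exceptional case}, in which $s = 1$ and $\chi\eps$ is
  principal, the product $I_1(1)S_1^\delta(0) = 0\cdot\infty$ stands for
  \begin{equation}\label{eq:exceptional}
    \frac{\phi(A)}{2A}\cdot\frac{(-1)^r}{(r+1)(l+r)},
    \qquad A = [N,D].
  \end{equation}
\end{theorem}

\begin{remark}
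  For $a \in \mathbb{Z}$, let $\rho_a(x) = x^{a-1}/\Gamma(a)$ for $x>0$
  and $\rho_a(x) = 0$ for $x<0$, and let $\rho_a(0)$ be the mean of the
  one-sided limits. Thus $\rho_1(0) = 1/2$, $\rho_a(0) = 0$ for
  $a \neq 1$, and $\rho_a$ vanishes identically for $a \leq 0$. Writing
  out the terminating hypergeometric series gives, for all $Y \geq 1$,
  \begin{equation}\label{eq:I}
    I_s(Y) = Y^{\frac{1-k}{2}}\sum_{j=0}^r(-1)^jC_{r,j}\,\rho_{h-j}(Y-1),
    \qquad
    C_{r,j} := \binom rj\frac{\Gamma(l+r)}{\Gamma(l+j)}.
  \end{equation}
  We use $I_s$ only in this form. In particular
  $I_s(1) = \frac12(-1)^{h-1}C_{r,h-1}$, which is $0$ for $s>1/2$ and
  $i^{l-k+1}/2$ for $s = 1/2$.
\end{remark}

\subsection{Numerical verification}\label{sec:numerical}
The following checks can be done by hand. They are not used in the proof.

\begin{example}\label{ex:14}
  Let $N=D=m=1$, let $g = \Delta$ be the discriminant, of weight $12$,
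  and let $k = 14$. There are no nonzero cusp forms of weight $14$ and
  level $1$, so the moment is $0$. At $s = 0$ we have $I_0(1) = 6$, and
  the right side of \eqref{eq:main} is $\zeta(0) - 6\zeta(-1) = 0$. At
  $s=1$ it is $\zeta(2) - 4\pi^2/24 = 0$.
\end{example}

\begin{example}\label{ex:16}
  Let $N = D = 1$, $g = \Delta$, $k = 16$ and $s=1$, so that
  \eqref{eq:exceptional} equals $-1/52$. For $m = 1$ and $m=2$, the right
  side of \eqref{eq:main} multiplied by $m^{15/2}/4\pi^2$ is
  \[
    \frac1{24} - \frac1{52} = \frac{7}{312}
    \quad\text{and}\quad
    -2 + 5 + \frac{24}{13} = \frac{63}{13}.
  \]
  The ratio is $216$, the second coefficient of the normalized cusp form
  of weight $16$.
\end{example}

\begin{example}
  Let $g$ be the newform of weight $2$ and level $11$, for which
  $g_{11} = -g$. Take $(k,N,\chi) = (5,7,\chi_{-7})$, $m=1$ and $s=1/2$.
  Then $I_{1/2}(Y) = (2Y-3)/Y^2$ for $Y>1$, and \eqref{eq:main} gives
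  \[
    \frac{10\pi}{11\sqrt7}
    + \frac{2\pi}{121\sqrt7}(-32-52+20-6+20+16) = \frac{6\pi\sqrt7}{121},
  \]
  in agreement with \cite[\S1.3]{Ne}.
\end{example}

\subsection{Application: vertical stability in every even weight}
For $k \geq 4$ the next statement is in \cite[\S1.5]{Ne}. The case $k=2$
is Theorem \ref{thm:simple}.

\begin{corollary}\label{cor:stable}
  Assume \eqref{eq:assumptions}, with $\chi$ principal, $\eps$ primitive
  and $l$ odd. If $p^\alpha \geq mD$ and $p^{\alpha+1} \mid N$ for some
  prime $p \mid D$, then
  $\mathcal{M}_{1/2}(k,N,\chi,m,g) = L(\chi\eps,1)\,b_m m^{-1/2}$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{The basic idea}\label{sec:idea}
Fix a critical $s$. Let $\theta = (2\pi i)^{-1}d/dz$, so that
\[
  \theta^r g = \sum_{n \geq 1}\frac{b_n}{n^s}\,n^{\frac{k-1}{2}}e(nz).
\]
With $\Gamma_\infty = \{\pm\mat1n01 : n \in \mathbb{Z}\}$, define
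\begin{equation}\label{eq:Phi}
  \Phi_t = L(\chi\eps,2s+2t)
  \sum_{\gamma = \mat abcd \in \Gamma_\infty\backslash\Gamma_0(N)}
  \chi(d)\,(y^t\theta^rg)|_k\gamma.
\end{equation}
Since the $b_n$ grow at most polynomially,
$\theta^r g \ll y^{-B}e^{-\pi y}$ for some $B$. For $\Re(t)$ large the
series therefore converges absolutely, and its inner product with a cusp
form may be unfolded. It transforms under $\Gamma_0(N)$ with weight $k$
and character $\overline\chi$.

Put $f^*(z) = \overline{f(-\bar z)}$. The map $f \mapsto f^*$ conjugates
Fourier coefficients, preserves norms, and takes an orthogonal basis of
$S_k(N,\chi)$ to one of $S_k(N,\overline\chi)$.

\begin{lemma}\label{lem:unfold}
  For $f \in S_k(N,\chi)$ and $\Re(t)$ large,
  \[
    (f^*,\Phi_t)
    = \frac{\Gamma(k-1+t)}{(4\pi)^t\,\Gamma(k-1)}\,L(f\otimes g,s+t).
  \]
\end{lemma}
\begin{proof}
  Unfold to the strip $0 \leq u \leq 1$ and integrate over $u$. The
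  result is
  \[
    L(\chi\eps,2s+2t)\frac{(4\pi)^{k-1}}{\Gamma(k-1)}
    \sum_{n \geq 1}\lambda_n(f)b_n n^{k-1-s}
    \int_0^\infty e^{-4\pi ny}y^{k-2+t}\,dy. \qedhere
  \]
\end{proof}

So it suffices to continue $\Phi_t$ to $t = 0$ and read off its Fourier
coefficients there.

\subsection{On the formula of Nelson}\label{sec:nelson}
We shall deduce Theorem \ref{thm:main} from the following description of
$\Phi_0$, which is proved in \S\ref{sec:kernel}.

\begin{theorem}\label{thm:kernel}
  The function $\Phi_t(z)$ continues meromorphically to all
  $t \in \mathbb{C}$. Its poles lie in a discrete set that is independent
  of $z$ and does not contain $0$. Away from that set, $y^{k/2}\Phi_t(z)$
  is bounded on $\mathbb{H}$, locally uniformly in $t$. Moreover
  \[
    \Phi_0(z) = \sum_{m \geq 1}c_m(y)\,m^{\frac{k-1}{2}}e(mz),
  \]
  where $c_m(y)$ is the right side of \eqref{eq:main}, except that in the
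  exceptional case \eqref{eq:exceptional} is replaced by
  \begin{equation}\label{eq:powers}
    \frac{\phi(A)}{2A}\sum_{j=0}^r(-1)^jC_{r,j}
    \frac{(4\pi my)^{j-r-1}}{r+1-j}.
  \end{equation}
\end{theorem}

Before making the deduction, we list the ways in which Theorem
\ref{thm:main} differs from \cite[Thm 1.2]{Ne}.
\begin{enumerate}
\item The hypothesis $k \geq 4$ is dropped.
\item Nelson sums over all $\delta \mid D$. The terms with
  $(\delta,N)>1$ vanish because of the factor $\chi(\delta)$.
\item The bottom row of $V_\delta$ is printed in \cite{Ne} as
  $(\delta,\delta')$. The order $(\delta',\delta)$ is the intended one,
  since the relation $b_n^1 = b_n$ is used there. It is also the order in
  \cite[\S2.1]{LL}.
\item In \cite{Ne}, $I_s(1)$ is set equal to $0$ for $s<1/2$. That value
  would give $0 = -1/2$ in Example \ref{ex:14}.
\item In \cite{Ne}, the denominator $(r+1)(l+r)$ of
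  \eqref{eq:exceptional} appears as $r$. That expression is undefined in
  Example \ref{ex:14} and gives a negative ratio in Example \ref{ex:16}.
\end{enumerate}
The last two are slips of evaluation only. Our values are the limits of
the expressions for general $s$ given in \cite[\S2.2]{Ne}.

\begin{proof}[Deduction of Theorem \ref{thm:main} from Theorem \ref{thm:kernel}]
  By the boundedness assertion, $(f^*,\Phi_t)$ is holomorphic in $t$ away
  from the poles of $\Phi_t$. As $k \geq 2$, Lemma \ref{lem:unfold} gives
  $(f^*,\Phi_0) = L(f\otimes g,s)$. Hence
  \[
    \mathcal{M}_s(k,N,\chi,m,g)
    = \sum_f\frac{(f^*,\Phi_0)}{(f^*,f^*)}\lambda_m(f^*) = \lambda_m(\Pi),
  \]
  where $\Pi$ is the orthogonal projection of $\Phi_0$ to
  $S_k(N,\overline\chi)$. Outside the exceptional case the $c_m(y)$ are
  constants. Then $\Phi_0$ is holomorphic with $y^{k/2}\Phi_0$ bounded,
  so it is a cusp form. Thus $\Pi = \Phi_0$, and we are done.

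  In the exceptional case $k = l+2r+2 \geq 3$, so the Poincar\'e series
  $P_m = \sum_\gamma\chi(d)\,e(mz)|_k\gamma$, summed as in
  \eqref{eq:Phi}, converges absolutely to an element of
  $S_k(N,\overline\chi)$. Unfolding both sides of
  $(P_m,\Pi) = (P_m,\Phi_0)$, as in \cite{St}, gives
  \[
    \lambda_m(\Pi) = \frac{1}{\Gamma(k-1)}
    \int_0^\infty c_m\Bigl(\frac{y}{4\pi m}\Bigr)e^{-y}y^{k-2}\,dy.
  \]
  This operation fixes constants, and it takes the sum over $j$ in
  \eqref{eq:powers} to
  \[
    \frac{\Gamma(l+r)}{(r+1)\Gamma(l+2r+1)}
    \sum_{j=0}^r(-1)^j\binom{r+1}{j}\frac{\Gamma(l+r+j)}{\Gamma(l+j)}
    = \frac{(-1)^r}{(r+1)(l+r)}.
  \]
  Indeed, $\Gamma(l+r+j)/\Gamma(l+j)$ is a polynomial of degree $r$ in
  $j$. Its $(r+1)$st difference vanishes, so the last sum is the negative
  of the missing term $j = r+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}\label{sec:kernel}
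We begin with the classical transformation law of a derivative.

\begin{lemma}\label{lem:chain}
  Let $F$ be holomorphic on $\mathbb{H}$, let
  $\gamma = \mat abcd \in \SL_2(\mathbb{R})$, and let $n \geq 0$. Then
  \[
    F^{(n)}(\gamma z)
    = \sum_{j=0}^nC_{n,j}\,c^{n-j}(cz+d)^{l+n+j}(F|_l\gamma)^{(j)}(z).
  \]
\end{lemma}
\begin{proof}
  The case $n=0$ is the definition of $F|_l\gamma$. To pass from $n$ to
  $n+1$, apply $(cz+d)^2\,d/dz$ and use
  $C_{n+1,j} = (l+n+j)C_{n,j} + C_{n,j-1}$, where
  $C_{n,-1} = C_{n,n+1} = 0$.
\end{proof}

Taking $F = g$ and $n = r$, we obtain for $c>0$
\begin{equation}\label{eq:chain}
  (\theta^rg)|_k\gamma = c^{-2s}\sum_{j=0}^rC_{r,j}(2\pi i)^{j-r}
  \Bigl(z+\frac dc\Bigr)^{j-h}\theta^j(g|_l\gamma).
\end{equation}

The nontrivial cosets in \eqref{eq:Phi} correspond to the coprime pairs
$(c,d)$ with $c>0$ and $N \mid c$. We sort them by $\delta' = (c,D)$.
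Because $D$ is squarefree, the $c$ that belong to $\delta = D/\delta'$
are the multiples of $R$ that are coprime to $\delta$. In particular only
$\delta$ coprime to $N$ occur. For such $c$, every integer $d$ is
uniquely of the form
\[
  d = c\nu + \delta d', \qquad 0 \leq \nu < \delta,\quad d' \in \mathbb{Z},
\]
and $(c,d) = (c,d')$. The matrix $\gamma\mat{1}{-\nu}{0}{1}V_\delta^{-1}$
has bottom row $(c\delta - Dd',\ \alpha\delta d' - \beta c)$, so it lies
in $\Gamma_0(D)$ (compare \cite[Lemma 2.4]{LL}). Since
$\alpha\delta-\beta\delta' = 1$, its lower right entry is congruent to
$c/\delta'$ modulo $\delta$ and to $d'$ modulo $\delta'$. Writing
$z_\nu = (z+\nu)/\delta$ and noting that $\chi(d) = \chi(\delta)\chi(d')$,
we find
\begin{gather*}
  \chi(d)\,g|_l\gamma(z)
  = \frac{\chi(\delta)}{\eps_\delta(\delta')}\,
  \eps_\delta(c)\psi(d')\,\delta^{-l/2}g_\delta(z_\nu), \\
  z + \frac dc = \delta\Bigl(z_\nu+\frac{d'}{c}\Bigr), \qquad
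  \Im(\gamma z) = \frac{\Im(z_\nu)}{\delta c^2|z_\nu+d'/c|^2}.
\end{gather*}
Inserting these and \eqref{eq:chain} in \eqref{eq:Phi} gives, for
$\Re(t)$ large,
\begin{equation}\label{eq:product}
\begin{split}
  \Phi_t(z) ={}& L(\chi\eps,2s+2t)\,y^t\theta^rg(z) \\
  &+ \sum_\delta
  \frac{\chi(\delta)\,\delta^{-l/2-h-t}}{\eps_\delta(\delta')}
  \sum_{j=0}^rC_{r,j}(2\pi i)^{j-r}
  \sum_{\nu=0}^{\delta-1}(\theta^jg_\delta)(z_\nu)\,E^\delta_{h-j}(z_\nu,t),
\end{split}
\end{equation}
where for $a \in \mathbb{Z}$
\[
  E_a^\delta(z,t) = y^t\sum_{\substack{c>0\\ R \mid c}}
  \frac{\eps_\delta(c)}{c^{2s+2t}}
  \sum_{d \in \mathbb{Z}}\psi(d)
  \Bigl(z+\frac dc\Bigr)^{-a}\Bigl|z+\frac dc\Bigr|^{-2t}.
\]
Here $\eps_\delta(c)$ enforces $(c,\delta)=1$, and the Dirichlet
$L$-function in \eqref{eq:Phi} has removed the condition $(c,d)=1$. To
see the latter, note that in a nonzero term $v = (c,d)$ is coprime to
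$R$. So $R \mid c/v$, and the term is $\chi\eps(v)v^{-2s-2t}$ times the
term indexed by $(c/v,d/v)$.

Poisson summation in each residue class of $d$ modulo $c$ gives
\begin{equation}\label{eq:poisson}
  E_a^\delta(z,t) = \sum_{x \in \mathbb{Z}}Z^\delta_{s+t}(x)\,H_a(x,y,t)\,e(xz),
\end{equation}
where, with $z = u+iy$ as always,
\begin{align*}
  Z_w^\delta(x) &= \sum_{\substack{c>0\\ R \mid c}}\frac{\eps_\delta(c)}{c^{2w}}
  \sum_{d \bmod c}\psi(d)\,e\Bigl(\frac{xd}{c}\Bigr), \\
  H_a(x,y,t) &= y^t\int_{\mathbb{R}}z^{-a}|z|^{-2t}e(-xz)\,du.
\end{align*}
Both factors are familiar from the theory of Eisenstein series (see
\cite{He} and \cite[\S\S3.1, 7.2]{Mi}). We evaluate them in the next two
lemmas.

\begin{lemma}\label{lem:gauss}
  Let $\Re(w)$ be large. If $N_1 \mid x_1q$, then
  \[
    Z_w^\delta(x) = \tau(\xi)\,(\eps_\delta|.|^{-2w})(q)\,
    (\eps_\delta\xi|.|^{1-2w})(M)\,S_w^\delta(x).
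  \]
  Otherwise $Z_w^\delta(x) = 0$.
\end{lemma}
\begin{proof}
  Put $\omega = \eps_\delta|.|^{1-2w}$ and $Q = R_1/q$, so that
  $R = qQM$, and write $c = Rc'$. By M\"obius inversion,
  $\psi(d) = \xi(d)\sum\mu(M/v)$, the sum being over those $v \mid M$ for
  which $M/v$ divides $d$. Since $\xi$ is primitive, for any $B \geq 1$
  the sum $\sum_{d \bmod qB}\xi(d)e(xd/qB)$ equals
  $B\tau(\xi)\overline\xi(x/B)$ if $B \mid x$, and $0$ otherwise. Taking
  $B = Qvc'$, we get
  \[
    Z_w^\delta(x) = \frac{\tau(\xi)}{q}\sum_{v \mid M}
    \mu\Bigl(\frac Mv\Bigr)\frac vM
    \sum_{\substack{c' \geq 1\\ Qvc' \mid x}}
    \omega(Rc')\,\xi\Bigl(\frac Mv\Bigr)\,
    \overline\xi\Bigl(\frac{x}{Qvc'}\Bigr).
  \]
  For $x = 0$ the inner sum is $0$ if $q>1$, and is
  $\omega(M)L(\eps_\delta,2w-1)$ if $q=1$, as required. For $x \neq 0$, a
  nonzero term must have $Q \mid x_1$, $v \mid x_2$ and $c' = (x_1/Q)c''$
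  with $c'' \mid x_2/v$. The corresponding term of the inner sum is
  $\omega(qMx_1)\xi(M)\overline\xi(x_2)\cdot(\omega\xi)(c'')$, and
  summing over $c''$ gives the stated expression. Finally, $Q \mid x_1$
  means that $[N_1,\delta'_1]$ divides $x_1q$. This is equivalent to
  $N_1 \mid x_1q$, because the squarefree number $\delta'_1$ divides $q$.
\end{proof}

\begin{lemma}\label{lem:hecke}
  For $a,x \in \mathbb{Z}$, the function $H_a(x,y,t)$ continues
  meromorphically in $t$, and
  \begin{equation}\label{eq:lipschitz}
    H_a(x,y,0) = (-2\pi i)^a\rho_a(x).
  \end{equation}
  If $x \neq 0$, it is entire, and for $t$ in a compact set and every
  large enough integer $B$,
  \begin{equation}\label{eq:decay}
    H_a(x,y,t)\,e(xz) \ll |x|^{-B}y^{1-a-B-\Re(t)}.
  \end{equation}
  If $x = 0$, then
  \begin{equation}\label{eq:constant}
    H_a(0,y,t) = (-2\pi i)^a(4\pi y)^{1-a}(4y)^{-t}
    \frac{\Gamma(a-1+2t)}{\Gamma(a+t)\Gamma(t)}.
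  \end{equation}
\end{lemma}
\begin{proof}
  Let $x \neq 0$. Integrating by parts $B$ times gives
  \[
    H_a(x,y,t) = \frac{y^t}{(2\pi ix)^B}
    \int_{\mathbb{R}}\partial_u^B\bigl(z^{-a}|z|^{-2t}\bigr)e(-xz)\,du.
  \]
  The derivative is $O(|z|^{-a-B-2\Re(t)})$, which yields the
  continuation and \eqref{eq:decay}. At $t=0$ the integrand is
  meromorphic in $z$. For $x<0$ we close the contour upward and get $0$.
  For $x>0$ we close it downward and get
  $-2\pi i\operatorname{Res}_{z=0}z^{-a}e(-xz) = (-2\pi i)^a\rho_a(x)$.

  Formula \eqref{eq:constant} is the case $(w_1,w_2) = (a+t,t)$ of
  Cauchy's beta integral
  \[
    \int_{\mathbb{R}}\frac{du}{(y-iu)^{w_1}(y+iu)^{w_2}}
    = 2\pi(2y)^{1-w_1-w_2}\frac{\Gamma(w_1+w_2-1)}{\Gamma(w_1)\Gamma(w_2)},
  \]
  valid for $\Re(w_1+w_2)>1$. As $t \to 0$, the gamma quotient in
  \eqref{eq:constant} tends to $1/2$ if $a=1$, and is asymptotic to
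  $t/(a-1)$ if $a \geq 2$. If $a \leq 0$ it tends to $0$, being a simple
  pole divided by a double pole. This proves \eqref{eq:lipschitz} for
  $x=0$.
\end{proof}

We can now prove the assertions of the theorem.

\subsubsection*{Continuation}
By Lemma \ref{lem:gauss}, for $x \neq 0$ the function $Z_{s+t}^\delta(x)$
is entire in $t$ and polynomially bounded in $x$, locally uniformly in
$t$. By \eqref{eq:decay}, the terms $x \neq 0$ of \eqref{eq:poisson}
therefore sum to an entire function of $t$. The term $x=0$ is $y^{1-a-t}$
times a meromorphic function of $t$. So $E_a^\delta$ continues
meromorphically, and locally uniformly in $t$ away from its poles,
\begin{equation}\label{eq:growth}
  E_a^\delta(z,t) \ll y^B + y^{-B} \quad\text{on $\mathbb{H}$, for some } B.
\end{equation}
Thus \eqref{eq:product} continues $\Phi_t$, and the transformation law
persists.

Consider the point $t=0$. The factor $L(\chi\eps,2s+2t)$ is regular
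there, because $\chi\eps$ is odd when $s=1/2$. The function
$Z_{s+t}^\delta(0)$ has a pole there only if $s=1$ and both $\psi$ and
$\eps_\delta$ are principal. These characters have coprime moduli and
product $\chi\eps$, so this is precisely the exceptional case. In that
case $\delta M = A$, so $S_{1+t}^\delta(0) \sim \phi(A)/(2At)$. Also
$h = r+2$, so only indices $a = h-j \geq 2$ occur in \eqref{eq:product}.
For these, \eqref{eq:constant} gives
\begin{equation}\label{eq:limit}
  \lim_{t \to 0}S_{1+t}^\delta(0)H_a(0,y,t)
  = (-2\pi i)^a\,\frac{\phi(A)}{2A}\,\frac{(4\pi y)^{1-a}}{a-1}.
\end{equation}
Hence every term of \eqref{eq:product} is regular at $t=0$.

\subsubsection*{Boundedness}
The function $y^{k/2}|\Phi_t|$ is invariant under $\Gamma_0(N)$. It
therefore suffices to bound it at $\gamma z$, for each fixed
$\gamma \in \SL_2(\mathbb{Z})$ and for $z$ in the standard fundamental
domain. There $y^{-1} \ll \Im(\gamma z) \ll y$. So when
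\eqref{eq:product} is evaluated at $\gamma z$, the factors $E_a^\delta$
grow at most polynomially in $y$, by \eqref{eq:growth}. Each of
$\theta^rg(z)$ and $(\theta^jg_\delta)(z_\nu)$ is a constant multiple of
a derivative of $g|_l\gamma'$ for some $\gamma' \in \SL_2(\mathbb{Z})$.
By Lemma \ref{lem:chain} and the cuspidality of $g$, its value at
$\gamma z$ decays exponentially in $y$. The bound follows.

\subsubsection*{The Fourier coefficients}
Put $t=0$ in \eqref{eq:product}. The first term contributes
$L(\chi\eps,2s)b_mm^{-s}$ to $c_m(y)$. Outside the exceptional case,
\eqref{eq:lipschitz} shows that the two factors in each remaining term
are
\[
  \theta^jg_\delta = \sum_{n \geq 1}b_n^\delta n^{\frac{l-1}{2}+j}e(nz),
  \qquad
  E_a^\delta(z,0) = (-2\pi i)^a\sum_{x \geq 0}Z_s^\delta(x)\rho_a(x)e(xz),
\]
evaluated at $z_\nu$ and with $a = h-j$. The sum $\sum_\nu e((n+x)z_\nu)$
equals $\delta\,e(mz)$ if $n+x = m\delta$, and vanishes if
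$\delta \nmid n+x$. So only $m \geq 1$ and $1 \leq n \leq m\delta$ occur.
With $x = m\delta-n$ and $Y = m\delta/n$, we have
\begin{align*}
  (2\pi i)^{j-r}(-2\pi i)^{h-j} &= (-1)^j(2\pi)^{2s}i^{l-k}, \\
  n^j\rho_{h-j}(x) &= n^{h-1}\rho_{h-j}(Y-1), \\
  m^{\frac{1-k}{2}}\delta^{1-\frac l2-h}n^{\frac{l-1}{2}+h-1}
  &= \delta^{\frac12-s}n^{s-1}Y^{\frac{1-k}{2}}.
\end{align*}
The contribution of the pair $(\delta,n)$ to $c_m(y)$ is therefore
\[
  (2\pi)^{2s}i^{l-k}\delta^{\frac12-s}
  \frac{\chi(\delta)}{\eps_\delta(\delta')}\,
  \frac{b_n^\delta}{n^{1-s}}\,Z_s^\delta(x)\cdot
  Y^{\frac{1-k}{2}}\sum_{j=0}^r(-1)^jC_{r,j}\,\rho_{h-j}(Y-1).
\]
By \eqref{eq:I} and Lemma \ref{lem:gauss}, this is the term $(\delta,n)$
of \eqref{eq:main}.

In the exceptional case only the terms with $x=0$, that is $n = m\delta$,
change. We apply \eqref{eq:limit} at $\Im(z_\nu) = y/\delta$ with
$a = h-j = r+2-j$. Since
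$n^j(4\pi y/\delta)^{1-a} = n^{h-1}(4\pi my)^{1-a}$, the effect is to
replace $S_1^\delta(0)\rho_{h-j}(0)$ by
\[
  \frac{\phi(A)}{2A}\,\frac{(4\pi my)^{j-r-1}}{r+1-j}.
\]
This gives \eqref{eq:powers} and completes the proof of Theorem
\ref{thm:kernel}. \qed

\subsection{Proof of the application}
\begin{proof}[Proof of Corollary \ref{cor:stable}]
  We argue as in \cite[\S2.4]{Ne}. Each $\delta$ in \eqref{eq:main} is
  coprime to $N$, so $p \mid \delta'$. Since $\chi$ is principal and
  $\eps$ is primitive, $q = \delta'$, and $p$ divides $q$ exactly once.
  In particular $S_{1/2}^\delta(0) = 0$. For $0 < x < mD$, the condition
  $N_1 \mid x_1q$ would force $p^\alpha \mid x$, which is impossible.
  Only the first term of \eqref{eq:main} remains.
\end{proof}

\end{document}
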